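# The period of dark solitons in a trapped superfluid Fermi gas from its sound spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sound spectrum of a dilute mean-field superfluid determines the oscillation period of a trapped dark soliton at any amplitude. This holds through third order beyond the Gross-Pitaevskii limit, and fails at fourth order. We use it to obtain the period predicted by the three-dimensional Bogoliubov-de Gennes equations in closed form, to second order, for a Feshbach resonance of any width. The small-amplitude period grows on leaving the Bose-Einstein condensate (BEC) limit only if the closed-channel fraction is below 0.44. For a narrow resonance we sum all orders and prove that it falls monotonically. Finally, we suggest an experimental test.

---

A dark soliton in a harmonically trapped condensate oscillates with period $T_s=\sqrt2\,T_x$, where $T_x=2\pi/\omega_x$ is the trap period. Within the Gross-Pitaevskii (GP) equation this is true for all densities and amplitudes [1,2], so a deviation reveals physics beyond that equation. For small oscillations in a general superfluid, Scott, Dalfovo, Pitaevskii and Stringari [3] found

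$$\left(\frac{T_s}{T_x}\right)^2-1=\frac{\hbar n}{m_BN_s}\frac{dJ}{dV}.\tag{1}$$

Here $m_B$ and $n$ are the mass and density of the bosons or pairs. The soliton has velocity $V$, phase jump $J$ and particle excess $N_s<0$ per unit area. Their simulations of the Bogoliubov-de Gennes (BdG) equations showed that $T_s$ rises from the BEC side towards the Bardeen-Cooper-Schrieffer (BCS) side of the crossover.

Equation (1) and its extensions [4] require the soliton itself as input. In three-dimensional BdG theory this input has been numerical [3,5], apart from a form at unitarity that rests on further assumptions [5]. Analytic solutions exist in the one-dimensional Andreev approximation [6], for local nonlinear Schrödinger equations [7], and for a truncated gradient expansion whose periods disagree with the BdG ones [8]. The GP limit of the BdG equations is established [9], but to our knowledge not even the first correction to $\sqrt2\,T_x$ has been derived from them.

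In this Letter we express the period through properties of the uniform gas alone, with no restriction on the amplitude. We then evaluate it analytically on the BEC side of the resonance. The rise of $T_s$ turns out to come from the curvature of the sound spectrum, and it is reversed when the resonance is narrow.

*General theory.* We set $\hbar=m_B=1$ and measure the boson or pair chemical potential $\mu$ from its zero-density value. As in Refs. [2,3], a planar soliton at position $X$ sees $\mu(X)=\mu_0-\omega_x^2X^2/2$ and conserves its energy $E_s(\mu,V)$. For amplitude $X_0$,

$$T_s=4\int_0^{X_0}\frac{dX}{V},\qquad E_s(\mu(X),V)=E_s(\mu(X_0),0).\tag{2}$$

We assume that the Lagrangian is a local series in the order parameter $\psi(x,t)$ and its derivatives, beginning with the repulsive GP terms. It must be invariant under phase rotations, translations, reflection and Galilean boosts. In a soliton, $|\psi|^2$, $\partial_t$ and $\partial_x^2$ are all of order $\mu$, so we give each weight 1. The GP terms have weight 2, and terms of weight $2+j$ give corrections of relative order $\mu^j$. Our expansions are formal asymptotic series in $\mu$.

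We simplify the Lagrangian by local changes of variable that respect the symmetries, a standard method of effective field theory [10]. These map sound waves to sound waves and solitons to solitons. They alter the energy and number densities only by derivatives of phase-invariant quantities, which are equal on the two sides of a soliton. Thus $E_s(\mu,V)$ and the sound spectrum are unchanged.

Consider a term with $N$ factors of $\psi$ and $N$ of $\psi^*$, carrying momenta $q_i$ and $q_i'$. By Galilean invariance, its coefficient is a polynomial in the center-of-mass-frame momenta and in the off-shell energies $\omega_i-q_i^2/2$ and $\omega_i'-q_i'^2/2$. Any part containing an off-shell energy has the form $F^*(i\partial_t+\partial_x^2/2)\psi+\text{c.c.}$, and is cancelled by $\psi\to\psi-F$. This generates only terms of higher weight, or of equal weight and larger $N$. Such parts can therefore be removed one after another.

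For $N=1$ only the free Lagrangian survives. For $N\ge2$ we are left with a polynomial in the power sums $Q_j=\sum_i q_i^j$ and $Q_j'$, with $Q_1=Q_1'=0$. We may also put $Q_2'=Q_2$, because energy conservation makes their difference a sum of off-shell energies. Up to weight 5, the degree of the polynomial is even and at most $10-2N$. For $N=2$ it depends on $Q_2$ alone. For $N=3$ we have $Q_4=Q_2^2/2$, while $Q_3$ first enters at degree 6. For $N\ge4$ the degree is at most 2.

Hence there is just one independent term, $Q_2^j$, for each $N$ and $j$. It can be represented by $\rho^{N-2}(\partial_x^j\rho)^2$, with $\rho=|\psi|^2$, provided that this operator has a nonzero on-shell vertex. For $j=1$ the vertex is proportional to $\sum_{i,l}(q_i-q_l')^2$, and for $j=2,3$ it is also a sum of squares. Through third order, every such superfluid is therefore equivalent to one with canonical variables $\rho$ and $\varphi=\arg\psi$ and energy density

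$$\mathcal H=\tfrac12\rho\varphi_x^2+e(\rho)+\frac{K(\rho)}{8\rho}\rho_x^2+\tfrac12A(\rho)\rho_{xx}^2+\tfrac12B\rho_{xxx}^2.\tag{3}$$

Here $e$ is quintic, $K$ is cubic with $K(0)=1$, $A$ is linear and $B$ is constant. Linearizing about $\rho=n$ gives the sound spectrum

$$\omega^2=c^2q^2+\tfrac14K(n)q^4+nA(n)q^6+nBq^8,\tag{4}$$

where $\mu=e'(n)$ and $c^2=n\,d\mu/dn$. The function $c^2(\mu)$ fixes $n(\mu)$ up to a constant factor, which only rescales $E_s$. We choose this factor so that $e''(0)=1$. All of Eq. (3) can then be read from Eq. (4).

For a traveling wave, continuity gives $\varphi_x=V(1-n/\rho)$. We define $f(\rho)$ by $\frac12(n-\rho)^2f=e(\rho)-e(n)-\mu(\rho-n)$, so that $nf(n)=c^2$. The density profile is a stationary point of

$$W=\int dx\left[(n-\rho)^2\frac{\rho f-V^2}{2\rho}+\frac{K\rho_x^2}{8\rho}+\tfrac12A\rho_{xx}^2+\tfrac12B\rho_{xxx}^2\right],$$

and $E_s=W+\int\rho\varphi_x^2dx=W-V\partial_VW$. For $A=B=0$ the profile obeys

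$$\rho_x^2=4(n-\rho)^2(\rho f-V^2)/K,\tag{5}$$

a quadrature of the type used in Refs. [7,8]. The terms in $A$ and $B$ start at second order. Since $W$ is stationary, evaluating them on the profile (5) causes an error of fourth order. We obtain the main result

$$E_s=\int_{\rho_0}^{n}\frac{(n-\rho)f\sqrt K}{\sqrt{\rho f-V^2}}\,d\rho+\frac{1-V\partial_V}{2}\int\left(A\rho_{xx}^2+B\rho_{xxx}^2\right)dx,\tag{6}$$

where $\rho_0f(\rho_0)=V^2$. Equations (2) and (6) give the period at any amplitude, through third order, from the sound spectrum alone.

This order is optimal. The GP soliton has $\rho=n-D\,\mathrm{sech}^2(\sqrt Dx)$ and $E_s=\frac43D^{3/2}$, with $D=c^2-V^2$. The weight-6 term $\eta\rho_x^4$ does not affect Eq. (4), but it adds $C\eta D^{11/2}$ to $W$, with a constant $C>0$. It thus adds $C\eta(D^{11/2}+11V^2D^{9/2})$ to $E_s$, and changes the period by the fraction $-\frac{11}4C\eta\,\mu(X_0)^4$.

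We now make the result explicit through second order. We write

$$c^2=\mu(1+\alpha_1\mu+\alpha_2\mu^2),\qquad K=1+\beta_1\mu+\beta_2\mu^2,\qquad nA=\gamma\mu.\tag{7}$$

Then $\mu=n+\alpha_1n^2+(\alpha_1^2+\alpha_2/2)n^3$ and $f=\mu'-\mu''\sigma/3+\mu'''\sigma^2/12$, where $\sigma=n-\rho$ and primes denote $d/dn$. With the variable $w=c^2-\rho f$, the first integral in Eq. (6) becomes $\int_0^Dh(w)(D-w)^{-1/2}dw$. Expanding $h=\sigma f\sqrt K\,d\sigma/dw=h_1w+h_2w^2+h_3w^3$, we find

$$\begin{aligned}
\ln h_1&=\left(\tfrac12\beta_1-\tfrac{10}3\alpha_1\right)\mu+\left(\tfrac12\beta_2-\tfrac72\alpha_2+\tfrac{13}9\alpha_1^2-\tfrac14\beta_1^2\right)\mu^2,\\
h_2/h_1&=\tfrac43\alpha_1-\tfrac12\beta_1+\left(\tfrac{11}4\alpha_2-\beta_2-\tfrac{37}{18}\alpha_1^2+\tfrac13\alpha_1\beta_1+\tfrac12\beta_1^2\right)\mu,\\
h_3&=\tfrac12\beta_2-\tfrac34\alpha_2+\tfrac76\alpha_1^2-\tfrac12\alpha_1\beta_1-\tfrac18\beta_1^2.
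\end{aligned}$$

The second integral needs only the GP profile, for which $\int\rho_{xx}^2dx=\frac{64}{21}D^{7/2}$. Hence

$$E_s=\tfrac43h_1D^{3/2}\left[1+\left(\frac{4h_2}{5h_1}+8\gamma\mu\right)D+\left(\tfrac{24}{35}h_3-\tfrac{48}7\gamma\right)D^2\right].\tag{8}$$

Let $\mu_t=\mu(X_0)$ and $\zeta=\mu(X)-\mu_t$. Solving the energy condition in Eq. (2), with $D=c^2(\mu_t)$ at the turning point, gives

$$V^2=\zeta\left(1+\lambda_1\mu_t+\alpha_1\zeta+\lambda_2\mu_t^2+\lambda_3\mu_t\zeta+\alpha_2\zeta^2\right),$$

where

$$\begin{aligned}
\lambda_1&=\tfrac13\beta_1-\tfrac29\alpha_1,\\
\lambda_2&=\tfrac2{15}\beta_2-\tfrac15\alpha_2+\tfrac{16}3\gamma+\tfrac{76}{405}\alpha_1^2-\tfrac{43}{135}\alpha_1\beta_1+\tfrac1{45}\beta_1^2,\\
\lambda_3&=\tfrac13\beta_2+\tfrac23\alpha_2-\tfrac{122}{81}\alpha_1^2+\tfrac{20}{27}\alpha_1\beta_1-\tfrac29\beta_1^2.
\end{aligned}$$

We put $X=X_0\sin\theta$, so that $\zeta=\zeta_0\cos^2\theta$ with $\zeta_0=\mu_0-\mu_t$. Integrating over $\theta$, we arrive at

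$$\begin{aligned}
\frac{T_s}{\sqrt2\,T_x}={}&1-\tfrac12\lambda_1\mu_t-\tfrac14\alpha_1\zeta_0+\left(\tfrac38\lambda_1^2-\tfrac12\lambda_2\right)\mu_t^2\\
&+\left(\tfrac38\lambda_1\alpha_1-\tfrac14\lambda_3\right)\mu_t\zeta_0+\left(\tfrac9{64}\alpha_1^2-\tfrac3{16}\alpha_2\right)\zeta_0^2.
\end{aligned}\tag{9}$$

Two further relations will be useful. The first is the form taken by Eq. (1) when $A=B=0$. Let $\rho=nr^2$ and $G(r)=[K(\rho)f(0)/f(\rho)]^{1/2}$. Equation (5) gives $N_s=-2[n/f(0)]^{1/2}\int_0^1G\,dr$ at $V=0$, and

$$J=V\int_{\rho_0}^n\frac{\sqrt K\,d\rho}{\rho\sqrt{\rho f-V^2}}=\pi-\frac{2V}{\sqrt{nf(0)}}\left[1-\int_0^1\frac{G-1}{r^2}dr\right]+o(V).$$

Therefore, for small amplitudes,

$$\left(\frac{T_s}{T_x}\right)^2=1+\frac{1-\int_0^1(G-1)r^{-2}dr}{\int_0^1G\,dr}.\tag{10}$$

For $K=1$ this is equivalent to the result of Ref. [7]. Its expansion independently reproduces $\lambda_1$ and the $\gamma$-independent part of $\lambda_2$.

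The second relation is a sum rule that needs no expansion. The canonical momentum of the soliton is $P_c=N_sV+n(J-\pi)$ [3], and $T_s=|d\mathcal A/dE_s|$, where $\mathcal A$ is the area of the orbit in the $(X,P_c)$ plane. Suppose that $E_s$ increases with $\mu$ and decreases with $|V|$, and that $E_s$, $N_s$ and $J$ vanish as $V\to c$. The orbit with $E_s\to0$ then follows $P_c=\pm\pi n(X)$, and so

$$\int_0^{E_s(\mu_0,0)}T_s\,dE_s=2\pi\int n(X)\,dX.\tag{11}$$

The energy-averaged period is thus fixed by the particle number and the energy of the static soliton. For the GP equation, this phase-space picture is that of Ref. [11].

*Bogoliubov-de Gennes calculations.* We consider a balanced three-dimensional Fermi gas at zero temperature, with scattering length $a>0$ and effective range $-2R\le0$. In our units the atomic mass is $1/2$, and the two-channel mean-field equations [12] are

$$i\partial_t\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}-\nabla^2-\mu_F&\Delta\\ \Delta^*&\nabla^2+\mu_F\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},$$

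$$\left[\frac1{8\pi a}+\frac R{16\pi}\left(i\partial_t+\tfrac12\partial_x^2+2\mu_F\right)-\int_{\mathbf k}\frac1{2k^2}\right]\Delta=-\sum uv^*,\tag{12}$$

with $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The case $R=0$ is the model of Refs. [3,5]. The dimer binding energy is $2\kappa_0^2$, where $\kappa_0+R\kappa_0^2=1/a$. Its open-channel fraction is

$$z=(1+2R\kappa_0)^{-1}=(1+4R/a)^{-1/2}.$$

We write $\mu_F=-\kappa^2$, so that $\mu=2(\kappa_0^2-\kappa^2)$. Every two-particle energy denominator in the expansion in $\Delta$ is at least $2\kappa^2$. The fermions can therefore be eliminated order by order, leaving a local Lagrangian with the symmetries assumed above.

It remains to find the sound spectrum. We define $\epsilon=q^2/2$, $\delta=\mathbf k\cdot\mathbf q$, $\xi=k^2+\kappa^2+\epsilon/2$, $\xi_\pm=\xi\pm\delta$, $E_\pm=(\xi_\pm^2+\Delta^2)^{1/2}$ and $S=E_++E_-$. The standard linear-response condition [13], supplemented by the $R$ term of Eq. (12), is

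$$\Theta(\Theta+\Pi)=\omega^2O^2,\tag{13}$$

where

$$\Theta=2R\epsilon+16\pi\int_{\mathbf k}(4\delta^2-\omega^2)I,\qquad \Pi=64\pi\Delta^2\int_{\mathbf k}I,\qquad O=2R+16\pi\int_{\mathbf k}I',$$

$$I=\frac{S}{2E_+E_-(S^2-\omega^2)},\qquad I'=\frac{\xi_+/E_++\xi_-/E_-}{S^2-\omega^2}.$$

Counting $\Delta^2$, $\delta^2$ and $\omega$ as first order, we have to second order

$$\begin{aligned}
4\xi^3I&=1+\frac{\delta^2-\frac32\Delta^2+\frac14\omega^2}{\xi^2}+\frac{\delta^4-5\delta^2\Delta^2+\frac{15}8\Delta^4}{\xi^4},\\
2\xi^2I'&=1+\frac{\frac14\omega^2-\frac32\Delta^2}{\xi^2}+\frac{\frac{15}8\Delta^4-\frac52\delta^2\Delta^2}{\xi^4}.
\end{aligned}$$

All the integrals follow from

$$8\pi\int_{\mathbf k}\frac{\delta^{2j}}{\xi^l}=\frac{\Gamma(j+\frac12)\Gamma(l-j-\frac32)}{\pi\Gamma(l)}\,q^{2j}\left(\kappa^2+\frac\epsilon2\right)^{j+3/2-l}.$$

For the moment we set $\kappa=1$, and define $Z=1/(1+2R\kappa)$ and $p=Z\Delta^2/4$. Then

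$$\begin{aligned}
Z\Theta={}&\epsilon\left(1-\tfrac Z8\epsilon-\tfrac38p+\tfrac Z{32}\epsilon^2+\tfrac5{32}\epsilon p+\tfrac{35}{64Z}p^2\right)-\tfrac18\omega^2\left(Z-\tfrac{3Z}4\epsilon-\tfrac{15}8p\right),\\
Z\Pi={}&2p\left(1-\tfrac58\epsilon-\tfrac{15}{8Z}p+\tfrac{11}{32}\epsilon^2+\tfrac{245}{96Z}\epsilon p+\tfrac{315}{64Z^2}p^2+\tfrac5{64}\omega^2\right),\\
ZO={}&1-\tfrac Z4\epsilon-\tfrac34p+\tfrac{3Z}{32}\epsilon^2+\tfrac{25}{32}\epsilon p+\tfrac{105}{64Z}p^2+\tfrac Z{32}\omega^2.
\end{aligned}$$

Iterating Eq. (13) twice from $\omega^2=\epsilon(\epsilon+2p)$ gives

$$\frac{\omega^2}\epsilon=2p\left(1+\chi_1p+\chi_2p^2\right)+\epsilon\left(1-\tfrac12p+\chi_3p^2\right)+\tfrac1{16}p\epsilon^2,$$

with

$$\begin{aligned}
\chi_1&=-\tfrac{15}{8Z}+\tfrac98-\tfrac Z4,\\
\chi_2&=\tfrac{315}{64Z^2}-\tfrac{155}{32Z}+\tfrac{81}{32}-\tfrac{21Z}{32}+\tfrac{Z^2}{16},\\
\chi_3&=\tfrac{35}{12Z}-\tfrac{115}{64}+\tfrac{9Z}{16}-\tfrac{Z^2}{16}.
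\end{aligned}$$

The uniform form of Eq. (12) relates $p$ to $\nu=\mu/\kappa^2$:

$$\nu-\tfrac Z8\nu^2+\tfrac Z{32}\nu^3=p-\tfrac{15}{16Z}p^2+\tfrac{105}{64Z^2}p^3.$$

We now change to units $\kappa_0=1$, in which $\nu=\mu/(1-\mu/2)$ and $Z=z[1+(1-z)\mu/4+\dots]$. Comparison with Eqs. (4) and (7) yields

$$\begin{aligned}
&\alpha_1=-\frac{15-18z+6z^2}{16z},\qquad \alpha_2=\frac{195-380z+336z^2-152z^3+28z^4}{128z^2},\\
&\beta_1=-\frac12,\qquad \beta_2=\frac{470-393z+120z^2-12z^3}{192z},\qquad \gamma=\frac1{128}.
\end{aligned}\tag{14}$$

Equations (9) and (14) give the BdG period through second order, for any amplitude and any resonance width.

Let $s=\zeta_0/\mu_0$ be the squared amplitude in units of the cloud radius. To first order,

$$\frac{T_s}{\sqrt2\,T_x}=1+\frac{\mu_0}z\left[\frac{10z-5-2z^2}{48}(1-s)+\frac{15-18z+6z^2}{64}s\right].\tag{15}$$

The period of the largest orbits always grows on leaving the BEC limit. That of small orbits grows only for

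$$z>\frac{5-\sqrt{15}}2\approx0.56,\qquad\text{that is,}\qquad \frac Ra<\frac{3+2\sqrt{15}}{20}\approx0.54.$$

For a broad resonance, $z=1$, the full result is

$$\frac{T_s}{\sqrt2\,T_x}=1+\frac{4-s}{64}\mu_0-\left[\frac{227}{4608}(1-s)^2+\frac{893}{9216}s(1-s)+\frac{567}{16384}s^2\right]\mu_0^2.\tag{16}$$

At $s=0$, the first-order coefficient $1/16$ is the sum of $-1/48$ from the equation of state and $+1/12$ from the curvature $\beta_1$. A local nonlinear Schrödinger equation with the exact BdG equation of state therefore predicts the wrong sign.

We can test Eq. (16) against the sum rule (11). For $z=1$, Eq. (8) gives $E_s(\mu,0)=\frac43\mu^{3/2}(1+\frac3{32}\mu-\frac{115}{14336}\mu^2)$. The BdG number equation gives $n=\mu(1+\frac3{16}\mu-\frac9{128}\mu^2)$ in our normalization, in agreement with $\alpha_1$ and $\alpha_2$. Both sides of Eq. (11) then equal their GP value multiplied by $1+\frac3{20}\mu_0-\frac{27}{560}\mu_0^2$.

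In terms of the Fermi wave number at the trap center, $\mu_0=\frac4{3\pi}(k_Fa)^3[1-(k_Fa)^3/4\pi]$. The small-amplitude period is therefore

$$T_s=\sqrt2\,T_x\left[1+\frac{(k_Fa)^3}{12\pi}-\frac{281(k_Fa)^6}{2592\pi^2}+\dots\right].\tag{17}$$

This derives the initial rise seen in Ref. [3], in the region where those simulations were hardest to converge. At $k_Fa=1$, Eq. (17) gives $T_x/T_s=0.689$ at first order and $0.696$ at second order, while the numerical value of Ref. [5] is $0.687$. The second correction is already 40% of the first there, so this is the edge of the useful range.

*Narrow resonances.* We next take $z\to0$ at fixed

$$y=\frac{\Delta^2}{\kappa^4}=\frac8{3\pi}(k_Fa)^2k_FR.$$

Then $k_FR\to\infty$, so mean-field theory is itself controlled [12]. The $R$ term of Eq. (12) exceeds the fermion loop by a factor $1/z$, which makes $\mu$, $\partial_t$ and $\partial_x^2$ of order $z\kappa^2$. The quasiparticle gap remains at least $\kappa^2$, even at a node of $\Delta$. Derivative terms generated by the fermions are therefore of relative order $z$, as is the variation of $\kappa$ across the cloud.

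It follows that Eq. (3) holds to all orders in $y$, with

$$K=1,\qquad A=B=0,\qquad \rho=\frac{R|\Delta|^2}{16\pi},\qquad e=\int_{\mathbf k}\left(\xi-E+\frac{|\Delta|^2}{2\xi}\right),$$

where now $\xi=k^2+\kappa^2$ and $E=(\xi^2+|\Delta|^2)^{1/2}$. Let $\Delta$ denote the bulk value and $E_r=(\xi^2+\Delta^2r^2)^{1/2}$. Then $e(\rho)-e(n)-\mu(\rho-n)=\int_{\mathbf k}(E_1-E_r)^2/2E_1$, and so

$$f(nr^2)\propto\int_{\kappa^2}^\infty\frac{\sqrt{\xi-\kappa^2}\,d\xi}{E_1(E_1+E_r)^2}.\tag{18}$$

Equations (2), (6) and (18) give the period at all amplitudes and all $y$.

To find the trend at small amplitude, we rewrite Eq. (18) as

$$G^{-2}=\left\langle\left[1+\frac{\Delta^2r^2}{(E_r+\xi)(E_1+\xi)}\right]^{-2}\right\rangle,$$

where the average has a weight proportional to $\sqrt{\xi-\kappa^2}/[E_1(E_1+\xi)^2]$ on $\xi>\kappa^2$. For $r>0$ the averaged function is below 1 and strictly increasing in $\xi$. Raising $\kappa$ at fixed $\Delta$ multiplies the weight by a nonconstant, nondecreasing function of $\xi$. By Chebyshev's integral inequality, this raises the average. Hence $G>1$, and $G$ increases strictly with $y$.

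As $y\to\infty$, the nonlinear part of $e$ becomes proportional to $\rho^{5/4}$. With $r=\ell^2$ we find

$$G^2=1+\ell^4\,\frac{3+2\ell+\ell^2}{1+2\ell+3\ell^2+4\ell^3}.\tag{19}$$

Using $G-1<(G^2-1)/2$, we have for every $y$

$$\int_0^1\frac{G-1}{r^2}dr<\int_0^1\frac{3\ell+2\ell^2+\ell^3}{1+2\ell+3\ell^2+4\ell^3}\,d\ell<1.$$

The numerator in Eq. (10) is thus positive and decreasing in $y$, while the denominator is increasing. We conclude that the small-amplitude period decreases strictly with $y$, and that

$$T_x<T_s<\sqrt2\,T_x.\tag{20}$$

For the function (19), the integrals in the numerator and denominator of Eq. (10) are approximately $0.52$ and $1.12$. This gives $T_s\approx1.2\,T_x$ at the threshold $\mu_F\to0^-$. The largest orbits instead follow the local sound speed, $V^2=c^2=\mu/4$, and have $T_s\to2\sqrt2\,T_x$.

*Experimental protocol.* A narrow resonance offers the clearest test. The gas should be held in a transverse box much wider than a pair, but narrow enough on the scale of the healing length to suppress the snake instability. In the limit $z\to0$ these two lengths are well separated. A soliton is phase-imprinted near the center in one run and near the edge in another.

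The GP equation predicts equal periods in the two runs. We predict that, as $y$ increases, the ratio of the outer to the inner period goes from 1 to about 2.4. Bragg spectroscopy of the same gas would provide the input to Eq. (6) independently. We have not simulated this protocol or assessed molecular losses.

*Summary.* We have shown that the sound spectrum fixes the soliton period at every amplitude through third order beyond the GP limit, and in general no further. This gives the BdG period in closed form to second order for any resonance width, and to all orders for a narrow resonance with $\mu_F<0$. Whether the small-amplitude period rises or falls depends on the width.

All results assume the local density approximation. For a broad resonance they describe the BdG equations, and omit quantum fluctuations, which renormalize the coefficients and add nonanalytic terms. We have not solved the broad-resonance problem at unitarity or on the BCS side, where Eq. (1) still needs numerical input.

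---

[1] T. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).

[2] V. V. Konotop and L. Pitaevskii, Phys. Rev. Lett. **93**, 240403 (2004).

[3] R. G. Scott, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **106**, 185301 (2011); arXiv:1011.4450.

[4] L. P. Pitaevskii, arXiv:1702.04169.

[5] R. Liao and J. Brand, Phys. Rev. A **83**, 041604(R) (2011); arXiv:1011.5337.

[6] D. K. Efimkin and V. Galitski, Phys. Rev. A **91**, 023616 (2015).

[7] A. M. Kamchatnov and M. Salerno, arXiv:0907.1987. See also V. A. Brazhnyi, V. V. Konotop, and L. P. Pitaevskii, Phys. Rev. A **73**, 053601 (2006), and, for a numerical application to Fermi gases, W. Wen, C. Zhao, and X. Ma, arXiv:1309.7408.

[8] S. N. Klimin, J. Tempere, and J. T. Devreese, Phys. Rev. A **90**, 053613 (2014); G. Lombardi, W. Van Alphen, S. N. Klimin, and J. Tempere, arXiv:1506.02527.

[9] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003).

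[10] H. Georgi, Nucl. Phys. B **361**, 339 (1991).

[11] D. C. Wadkin-Snaith and D. M. Gangardt, arXiv:1109.4310.

[12] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

[13] J. R. Engelbrecht, M. Randeria, and C. A. R. Sá de Melo, Phys. Rev. B **55**, 15153 (1997); R. Combescot, M. Yu. Kagan, and S. Stringari, Phys. Rev. A **74**, 042717 (2006). For $R=0$, the sound speed and curvature were studied across the crossover by M. Marini, F. Pistolesi, and G. C. Strinati, Eur. Phys. J. B **1**, 151 (1998), and by H. Kurkjian, Y. Castin, and A. Sinatra, Phys. Rev. A **93**, 013623 (2016).
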